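\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Algebraic numbers in very small discs]{Distribution of algebraic numbers in very small discs and Wirsing's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real algebraic numbers of degree $\le n$ and height $\le Q$ have mean spacing $Q^{-(n+1)}$, and complex ones $Q^{-(n+1)/2}$. Fix $0<\theta<1$. Assuming Vojta's conjecture, a proof of which has recently been announced, we show that around every point outside a set of Hausdorff dimension zero the asymptotic formula for their number holds down to the $\theta$-th power of the mean spacing, for all large $n$ and along an unbounded sequence of $Q$. In particular, Wirsing's conjecture holds asymptotically outside this set:
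$$
w_n^*(\xi)\ge(1-o(1))\,n\quad(\xi\in\R),\qquad w_n^*(\xi)\ge(1-o(1))\,\frac n2\quad(\xi\notin\R).
$$
We also prove, unconditionally, that the conjecture holds for all non-real transcendental numbers when $n=4$.
\end{abstract}

\maketitle

\section{Introduction}

Mahler's question on the distribution of algebraic numbers of a given degree has been answered on the macroscopic scale. Fix $n\ge2$ and let $\Psi(Q;\Omega)$ count the algebraic numbers of degree $\le n$ and naive height $\le Q$ that lie in $\Omega$. Kaliada~\cite{Kal} treated intervals $\Omega\subset\R$, and G\"otze, Kaliada and Zaporozhets~\cite{GKZ} treated regions $\Omega\subset\C\setminus\R$ with piecewise algebraic boundary. In both cases
\begin{equation}\label{eq:law}
\Psi(Q;\Omega)\sim\frac{Q^{n+1}}{2\zeta(n+1)}\int_\Omega\psi\,d\nu,\qquad Q\to\infty.
\end{equation}
Here $\nu$ is the Lebesgue measure on the line or on the plane, and $\psi$ is an explicit positive continuous density, different in the two cases.

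Consider a point $\xi\in\C$. Throughout the paper we put
\[
d=\begin{cases}1,&\xi\in\R,\\ 2,&\xi\notin\R.\end{cases}
\]
The remainders in \cite{Kal}, \cite{GKZ} give no information on neighbourhoods of $\xi$ of radius below $Q^{-1/d}$. The main term, however, predicts algebraic numbers as close as $Q^{-(n+1)/d}$. For an individual $Q$ this prediction can fail badly. Wirsing's conjecture~\cite{Wir} says that, up to a factor $Q^\varepsilon$, it cannot fail for all large $Q$. More precisely, let $w_n^*(\xi)$ be the supremum of the $w$ for which $0<|\xi-\alpha|\le H(\alpha)^{-w-1}$ has infinitely many algebraic solutions $\alpha$ of degree $\le n$. The conjecture and its complex analogue state that
\begin{equation}\label{eq:wirsing}
w_n^*(\xi)\ge\frac{n+1}{d}-1
\end{equation}
for every transcendental $\xi$.

\bigskip

Our purpose is to carry \eqref{eq:law} almost down to the mean spacing, and so to obtain \eqref{eq:wirsing} up to a factor $1-o(1)$ as $n\to\infty$, at all points outside a set of \emph{Hausdorff dimension zero}. The exceptional set is thus as small as in the theorem of Einsiedler, Katok and Lindenstrauss~\cite{EKL} on Littlewood's conjecture.

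The proof uses Vojta's height inequality. A proof of Vojta's conjecture was announced in December 2026 in~\cite{OA}. We have not checked it, and we therefore carry the inequality as an explicit hypothesis. We also stress that we do not prove \eqref{eq:wirsing} itself, except for $d=2$, $n=4$, where no hypothesis and no exceptional set are needed.

\bigskip

We briefly recall what is known. Sprind\v{z}uk~\cite{Spr} proved that equality holds in \eqref{eq:wirsing} for Lebesgue almost all real and almost all complex $\xi$. For all real $\xi$ the conjecture is known when $n=1$ and, by Davenport and Schmidt~\cite{DS67}, when $n=2$. Wirsing proved $w_n^*(\xi)\ge(n+1)/2$ in the real case and $w_n^*(\xi)\ge n/4$ in the non-real case; see \cite[Chapters 3 and 9]{Bug}. In the real case the factor $1/2$ was raised to $1/\sqrt3$ by Badziahin and Schleischitz~\cite{BS} and to $1/(2-\log2)=0.765\ldots$ by Po\"els~\cite{Poe}.

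The problem is tied to the uniform exponent $\hl_n(\xi)$ of simultaneous rational approximation to $\xi,\dots,\xi^n$, which also governs approximation by algebraic integers. For real transcendental $\xi$, Davenport and Schmidt~\cite{DS69} proved that $1\le n\hl_n(\xi)\le2+o(1)$. Later work, such as that of Po\"els and Roy~\cite{PR}, improved the lower order terms. Roy~\cite{Roy} showed that $\hl_2(\xi)$ can exceed $1/2$ and that the exact analogue of \eqref{eq:wirsing} fails for cubic integers.

Our result does not follow by discarding the numbers with unusually good approximations. Indeed, by Baker and Schmidt~\cite{BaS} the real numbers with $w_n^*(\xi)\ge(1+\eta)n$ form a set of dimension about $1/(1+\eta)$. Instead we play many different degrees against each other. Vojta's inequality reduces the count of the numbers that are exceptional in all these degrees to a linearized problem, and an additive argument shows that the linearized problem has very few solutions.

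\section{Main result}

We write $H(P)$ for the largest absolute value of the coefficients of a polynomial $P$, and $H(\alpha)$ for the height of the minimal polynomial of $\alpha$ over $\Z$. Put $\K=\R$ if $d=1$ and $\K=\C$ if $d=2$.

A nonzero vector $\by=(y_0,\dots,y_n)\in\Z^{n+1}$ is called an \emph{$(n,X,\lambda)$-approximation} to $\xi$ if there is $a\in\K$ such that
\begin{equation}\label{eq:approx}
|a|\le X,\qquad |y_i-\Re(a\xi^i)|\le X^{-\lambda}\quad(0\le i\le n).
\end{equation}
Let $\lambda_n(\xi)$ be the supremum of the $\lambda$ for which such a vector exists for arbitrarily large $X$. Let $\hl_n(\xi)$ be the supremum of the $\lambda$ for which it exists for all large $X$. For real $\xi$ these are the classical exponents. Minkowski's theorem gives $\hl_n(\xi)\ge d/(n+1-d)$.

The real vectors satisfying \eqref{eq:approx} form a convex body. Its support function at a polynomial $P$ of degree $\le n$ is $\asymp X|P(\xi)|+X^{-\lambda}H(P)$. Hence, if $\lambda>\hl_n(\xi)$, then by Mahler's transference theorem there are arbitrarily large $X$ for which the system
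\begin{equation}\label{eq:basis}
H(P)\ll X^{\lambda},\qquad |P(\xi)|\ll X^{-1}
\end{equation}
has $n+1$ linearly independent solutions in integral polynomials of degree $\le n$.

Our hypothesis is the case of rational points over $\Q$ of \cite[Conjecture 2.3]{Voj98}. As shown there, it follows from the untruncated form of Vojta's conjecture for algebraic points of bounded degree.

\medskip
\noindent\textbf{Hypothesis (V).} \emph{Let $W$ be a smooth complete variety over $\Q$, let $\Delta$ be a normal crossings divisor and $A$ a big divisor on $W$, and let $\varepsilon>0$. Then for all $y\in W(\Q)$ outside a proper Zariski closed subset
\[
h_{K_W+\Delta}(y)\le N^{(1)}(\Delta,y)+\varepsilon h_A(y)+O(1).
\]
Here $h$ denotes logarithmic Weil heights, and $N^{(1)}(\Delta,y)$ is the sum of $\log p$ over the primes $p$ at which $y$ meets $\Delta$ in a fixed integral model.}
\medskip

\begin{theorem}\label{thm:main}
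Assume {\rm(V)}. There is a set $E\subset\C$ of Hausdorff dimension zero, containing all algebraic numbers, such that every $\xi\notin E$ has the following properties.

{\rm(a)} $\displaystyle\lim_{n\to\infty}n\,\hl_n(\xi)=d$.

{\rm(b)} Let $0<\theta<1$ and $n\ge n_0(\xi,\theta)$. Put
\[
\Omega_Q=\left\{z\in\K:\ |z-\xi|\le Q^{-\theta(n+1)/d}\right\}.
\]
Then, as $Q\to\infty$ along a suitable sequence,
\[
\Psi(Q;\Omega_Q)\sim\frac{Q^{n+1}}{2\zeta(n+1)}\int_{\Omega_Q}\psi\,d\nu .
\]
\end{theorem}

Part (b) cannot hold for $\theta>1$, since the right-hand side then tends to zero. Section~\ref{sec:proof} contains the proof of the theorem. First we draw some consequences.

\begin{proposition}
Assume {\rm(V)} and let $\xi\notin E$. Then
\[
\liminf_{n\to\infty}\frac{w_n^*(\xi)}{n}\ge\frac1d .
\]
Moreover, if $0<\theta<1$ and $n$ is large, then infinitely many algebraic integers $\alpha$ of degree $n+1$ satisfy $|\xi-\alpha|\le H(\alpha)^{-\theta n/d}$.
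\end{proposition}

\begin{proof}
The first assertion follows from part (b). For the second one, let $n\ge3$ be so large that there is $\lambda$ with $\hl_n(\xi)<\lambda<d/(\theta n)$. Take $X$ as in \eqref{eq:basis} and a large constant $A$. Choose a real polynomial $R$ of degree $\le3$ and height $\ll AX^\lambda$ such that $x^{n+1}+2+4R(x)$ has value $0$ and derivative $AX^\lambda$ at $\xi$. Expand $R$ in the solutions of \eqref{eq:basis} and round the coefficients to integers. This turns $x^{n+1}+2+4R$ into a monic Eisenstein polynomial $P$ with
\[
H(P)\ll X^\lambda,\qquad |P(\xi)|\ll X^{-1},\qquad |P'(\xi)|\ge X^\lambda .
\]
One of its roots satisfies $|\xi-\alpha|\le(n+1)|P(\xi)/P'(\xi)|\ll X^{-1-\lambda}\ll H(\alpha)^{-1-1/\lambda}$.
\end{proof}

As usual, let $\widehat w_n(\xi)$ be the supremum of the $w$ such that for all large $H$ some integral $P$ of degree $\le n$ satisfies $H(P)\le H$ and $0<|P(\xi)|\le H^{-w}$. If this is required only for arbitrarily large $H$, we get Mahler's exponent $w_n(\xi)$.

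\begin{proposition}
Assume {\rm(V)} and let $\xi\notin E$. Then $\widehat w_n(\xi)\sim n/d$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The lower bound is Minkowski's theorem. Let $\varepsilon>0$, $N=\lceil(1+\varepsilon)n\rceil$, $\lambda>\hl_N(\xi)$ and $0<w<\widehat w_n(\xi)$. On the polynomials of degree $\le N$ consider the norm $\max(H(P),X^{1+\lambda}|P(\xi)|)$. The product of its successive minima is $\asymp X^{d(1+\lambda)}$. By \eqref{eq:basis}, for suitable $X$ all the minima are $\ll X^\lambda$. Some $P\ne0$ of degree $\le n$ has norm at most $X^{(1+\lambda)/(w+1)}$, and its $N-n+1$ multiples $x^iP$ have comparable norms. Hence
\[
d\le\frac{N-n+1}{w+1}+n\lambda .
\]
Part (a) now gives $\limsup\widehat w_n(\xi)/n\le(1+\varepsilon)/d$.
\end{proof}

We end this section with a small degree in which \eqref{eq:wirsing} can be proved outright. This is a complex counterpart of the theorem of~\cite{DS67}, and it does not depend on~(V).

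\begin{proposition}
Let $\xi\in\C\setminus\R$ be transcendental. Then infinitely many algebraic numbers $\alpha$ of degree $\le4$ satisfy $|\xi-\alpha|\ll_\xi H(\alpha)^{-5/2}$.
\end{proposition}

\begin{proof}
Identify the real polynomials of degree $\le4$ with $\C^2\times\R$, taking as coordinates $P(\xi)$, $P'(\xi)$ and the coefficient of $x^4$. Let $|P|$ be the Euclidean norm in these coordinates and put $\delta(P)=|P(\xi)|\,|P|^{3/2}$.

Suppose that the assertion is false. Since $P$ has a root within $4|P(\xi)/P'(\xi)|$ of $\xi$, we have $|P'(\xi)|=o(|P(\xi)|\,|P|^{5/2})$ for integral $P$ as $|P|\to\infty$. So the angle between $P$ and the last coordinate axis is at most $\epsilon(P)\delta(P)$, where $\epsilon(P)$ is bounded and tends to $0$ as $|P|\to\infty$.

By Minkowski's theorem, for every large $X$ there is an integral $P_X\ne0$ with $|P_X|<X$ and $|P_X(\xi)|\ll X^{-3/2}$. There are primitive $P$ of arbitrarily large norm such that $\delta(P)\ll1$ and $\delta(P)\ll\delta(R)$ for all integral $R$ with $0<|R|<|P|$. Indeed, if $\inf\delta=0$, take the successive records of $\delta$; otherwise take the primitive parts of the $P_X$.

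For such a $P$ put $X=|P|$. Let $R=aP+bP_X$ be a shortest nonzero vector of the rank two lattice $\Z P+\Z P_X$. Then $|R|<X$, so $b\neq0$ and $|R\wedge P|\gg|b|\,|R|^2$. The identity
\[
P(\xi)R-R(\xi)P=b\,\bigl(P(\xi)P_X-P_X(\xi)P\bigr)
\]
gives $|R(\xi)|\ll|b|X^{-3/2}$. With $\epsilon=\epsilon(R)+\epsilon(P)$ we obtain
\[
|b|\,|R|^2\ll|R\wedge P|\ll |R|X\epsilon\,\delta(R)\ll\epsilon\,|b|\,|R|^{5/2}X^{-1/2}.
\]
Thus $\epsilon\,(|R|/X)^{1/2}\gg1$, which is impossible as $X\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We assume (V) throughout this section; it is invoked only in Lemma~\ref{lem:tangent}. We write $|\bx|$ for the maximum norm of a vector and $\|t\|$ for the distance from $t\in\R$ to the nearest integer. A sequence of rational points of an irreducible $\Q$-variety is \emph{generic} if every proper closed subset contains only finitely many of its terms.

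\subsection{Short tangent vectors}
The first lemma says that at an integral point of a variety one can differentiate in all directions with small logarithmic derivatives. It is a variant of Vojta's tautological conjecture~\cite{Voj11}, which is modelled on an inequality of McQuillan. See also Pasten~\cite{Pas} on arithmetic derivatives.

We need the following facts. Let $V$ be a smooth complex projective variety.
\begin{itemize}
\item[(F1)] A linear form on the N\'eron--Severi group of $V$ which is nonnegative on effective divisors is a movable class \cite{BDPP}. With respect to a movable class, torsion-free sheaves have unique Harder--Narasimhan filtrations, and reflexive tensor products of semistable sheaves are semistable~\cite{GKP}.
\item[(F2)] A foliation on $V$ whose minimal slope with respect to some movable class is positive has algebraic leaves \cite[Theorem 1.1]{CP}.
\item[(F3)] Over a field of characteristic zero, a dominant morphism becomes toroidal after smooth proper modifications $V'$ and $W$ of its source and target \cite[Theorem 1.1]{ADK}. In particular, for the resulting morphism $f\colon V'\to W$ there are simple normal crossings divisors $\Delta\subset W$ and $D'\supset f^{-1}\Delta$ such that $f^*\Omega^1_W(\log\Delta)$ is a subbundle of $\Omega^1_{V'}(\log D')$. One may require $D'$ to contain the preimage of a given proper closed subset of the source.
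\end{itemize}

\begin{lemma}\label{lem:tangent}
Let $\mathcal F\subset\Z[x_1,\dots,x_s]$ be a finite set containing $x_1,\dots,x_s$, and let $\tau>0$. Then $\mathbb A^s$ is a finite union of smooth locally closed $\Q$-subvarieties $Z$ with the following property. At every $\bx\in Z\cap\Z^s$ the tangent space $T_{\bx}Z$ is spanned by vectors $\bv\in\Z^s$ such that
\[
|\dd_{\bx}F(\bv)|\ll(1+|\bx|)^{\tau}\,(1+|F(\bx)|),\qquad F\in\mathcal F .
\]
\end{lemma}

\begin{proof}
Embed $\mathbb A^s$ in a larger affine space by means of $\mathcal F$, and adjust $\tau$. By Noetherian induction it is then enough to prove the following. Let $Z\subset\mathbb A^s$ be closed and irreducible over $\Q$. Call a smooth integral point $\bx\in Z$ \emph{bad} if the last successive minimum of $T_{\bx}Z\cap\Z^s$ for the norm $\max_i|v_i|/(1+|x_i|)$ exceeds $(1+|\bx|)^\tau$. Then the bad points are not Zariski dense in $Z$.

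Suppose that they are dense. Choose a generic sequence $\bx_k$ of bad points and put $\ell_k=\log|\bx_k|\to\infty$.

\emph{Step 1: a small differential form.} By transference, the lattice $T_{\bx_k}Z\cap\Z^s$ has a nonzero integral linear form of dual norm $\ll e^{-\tau\ell_k}$. The lattice is primitive, so this form is the restriction of some $\omega_k\in\Z^s$. The orthogonal projection of $\omega_k$ to $T_{\bx_k}Z$ is bounded. Reducing $\omega_k$ modulo the gradients of the equations of $Z$, we may assume that $\log|\omega_k|\ll\ell_k$. Along a subsequence, $p_k=(\bx_k,\omega_k)$ is generic in a variety $Z'\subset\mathbb A^{2s}$ dominating $Z$. The form $\vartheta=\sum\omega_i\,\dd x_i$ is nonzero on $Z'$, because $Z'\to Z$ is generically submersive.

Let $V$ be a smooth projective resolution of the closure of $Z'$ in $(\mathbb P^1)^{2s}$ such that the reduced preimage $D$ of the boundary has simple normal crossings. Give $\Omega^1_V(\log D)$ an adelic metric. The form $\vartheta$ is regular on $V\setminus D$ and the $p_k$ are integral. So the product of the norms of $\vartheta(p_k)$ over the finite places is bounded above. At the real place the forms $\dd x_i/(1+|x_i|)$ have bounded norm, since $x_i\colon V\to\mathbb P^1$ has its poles in $D$. By the Hahn--Banach theorem, $\vartheta(p_k)$ is a combination of these forms with coefficients $\ll e^{-\tau\ell_k}$.

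On a further modification of $V$, the form $\vartheta$ is a rational section of a line subbundle $\mathcal A$ of the pull-back of $\Omega^1_V(\log D)$. The estimates above give
\[
h_{\mathcal A}(p_k)\ge\tau\ell_k-O(1).
\]
Replace $V$ by this modification and $D$ by its reduced preimage, keeping $V$ smooth and $D$ with simple normal crossings. Then $\mathcal A$ is a subsheaf of $\Omega^1_V(\log D)$.

\emph{Step 2: a fibration.} By genericity, $h_{\mathcal L}(p_k)=O(\ell_k)$ for every line bundle $\mathcal L$ on $V_{\overline\Q}$. If $\mathcal L$ is numerically trivial, this height is $o(\ell_k)$. So along a subsequence all the limits
\[
\deg\mathcal L=\lim_{k\to\infty} h_{\mathcal L}(p_k)/\ell_k
\]
exist. They are Galois invariant and nonnegative on effective divisors. By (F1) they define a movable class, and $\deg\mathcal A>0$.

Put $\mathcal T=T_V(-\log D)$. Let $\mathcal G$ be the step of its Harder--Narasimhan filtration that collects the positive slopes, with $\mathcal G=0$ if there are none. By uniqueness, $\mathcal G$ is defined over $\Q$. All slopes of $\mathcal T/\mathcal G$ are $\le0$, and the nonzero map $\mathcal T\to\mathcal A^{-1}$ factors through $\mathcal T/\mathcal G$. Hence $\mathcal T/\mathcal G$ has rank $r\ge1$ and negative degree.

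The $\mathcal O_V$-linear map $\mathcal G\otimes\mathcal G\to\mathcal T/\mathcal G$ induced by the Lie bracket vanishes by (F1). So if $\mathcal G\ne0$, its saturation in $T_V$ is a foliation of positive minimal slope. By (F2), $\mathcal G$ is generically the kernel of the differential of a dominant rational map $f\colon V\dashrightarrow W$ with $\dim W=r$. This map corresponds to the field of first integrals, so it is defined over $\Q$. If $\mathcal G=0$, take $f=\mathrm{id}$. In either case the line bundle $\mathcal M=\det(\mathcal T/\mathcal G)^{-1}$ has positive degree and is a subsheaf of $\Omega_V^r(\log D)$ that coincides generically with $f^*K_W$.

\emph{Step 3: contradiction with {\rm(V)}.} Resolve $f$ and apply (F3). We obtain $\pi\colon V'\to V$ and $f\colon V'\to W$ with $D'\supset\pi^{-1}D$. The map $\pi^*\mathcal M\to\Omega^r_{V'}(\log D')$ factors through the line subbundle $f^*(K_W+\Delta)$.

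Let $R$ be the sum of the components of $f^{-1}\Delta$ not contained in $\pi^{-1}D$. At the generic point of such a component, the forms coming from $\pi^*\mathcal M$ are regular. On the other hand, the residue along this component does not vanish on the subbundle $f^*\Omega^1_W(\log\Delta)$, so a local generator of $f^*(K_W+\Delta)$ has a pole there. Therefore $f^*(K_W+\Delta)-\pi^*\mathcal M-R$ is effective.

Outside a fixed finite set of primes, $p_k$ does not meet $\pi^{-1}D$. So at such a prime it meets $R$ whenever $f(p_k)$ meets $\Delta$. Thus $N^{(1)}(\Delta,f(p_k))\le h_R(p_k)+O(1)$, and
\[
h_{K_W+\Delta}(f(p_k))-N^{(1)}(\Delta,f(p_k))\ge h_{\mathcal M}(p_k)-O(1)=(\deg\mathcal M+o(1))\,\ell_k .
\]
The sequence $f(p_k)$ is generic in $W$ and has height $O(\ell_k)$. This contradicts (V).
\end{proof}

\subsection{Many points give many tangent vectors}
We now apply Lemma~\ref{lem:tangent} to long tuples of points. Passing to powers of a variety in order to count points is an idea of Caporaso, Harris and Mazur~\cite{CHM}. It has recently been combined with Vojta's conjecture in~\cite{Cond}.

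Fix polynomials $F_1,\dots,F_l\in\Z[\bt,\bx]$ in parameters $\bt$ and variables $\bx=(x_1,\dots,x_s)$, among them $x_1,\dots,x_s$. Fix also $0<\sigma\le1$. In this subsection constants depend on these data only. Let $Y$ be large, let $\bt$ be an integral vector with $|\bt|\le Y$, and let $B_1,\dots,B_l\ge1$. Consider any set $S$ of points $\bx\in\Z^s$ such that
\[
|\bx|\le Y,\qquad |F_i(\bt,\bx)|\le B_i\quad(1\le i\le l).
\]
For $\bv\in\R^s$ put $\|\bv\|_{\bx}=\max_i|\dd_{\bx}F_i(\bv)|/B_i$, where we differentiate with $\bt$ fixed.

\begin{lemma}\label{lem:branch}
There is a constant $M_0$ with the following property. Let $R\ge1$. Suppose that $\#S\ge M_0$, and that the first coordinates of the points of $S$ lie in an interval of length $R$ and differ pairwise by at least $RY^{-\sigma}$. Then there are $\bx\in S$ and $\bv\in\Z^s$ such that
\[
\|\bv\|_{\bx}\le Y^{3\sigma},\qquad R\le|v_1|\le Y^{3\sigma}R .
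\]
\end{lemma}

\begin{proof}
Add to $\bt$ a parameter $t_0$, equal to the first coordinate of some point of $S$. Add the polynomial $F_0=x_1-t_0$ with $B_0=R$, and include it in the definition of $\|\cdot\|_{\bx}$. Let $r$ be the number of parameters, $\tau=\sigma/3$ and $M=r+\lceil 2r/\tau\rceil$. Apply Lemma~\ref{lem:tangent} to the space of tuples $(\bt,\bx^{(1)},\dots,\bx^{(M)})$, with $\mathcal F$ consisting of the parameters and all $F_i(\bt,\bx^{(\nu)})$. Let $Z$ be one of the resulting subvarieties.

Call a real point of $Z$ \emph{$\nu$-movable} if $Z$ has a real tangent vector $\mathbf e_\nu$ at this point whose only nonzero block is the $\nu$-th one, say $\bv$, and
\[
\|\bv\|_{\bx^{(\nu)}}=1,\qquad |v_1|\ge RY^{-\sigma}.
\]
Fix all blocks but the $\nu$-th. Let $\Sigma$ be the set of real $\bx$ with $|F_i(\bt,\bx)|\le B_i$ $(0\le i\le l)$ that complete them to a point of $Z$ which is not $\nu$-movable. The set $\Sigma$ belongs to a fixed semialgebraic family. By definable choice and cell decomposition \cite{vdD}, its projection to the first coordinate consists of $O(1)$ points and intervals, and each interval lifts to a $C^1$ arc $u\mapsto\bx(u)\in\Sigma$ with $x_1(u)=u$ along which all $F_i$ are monotone. The velocity of such an arc is tangent to $Z$. Hence
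\[
1<RY^{-\sigma}\sum_{i=0}^l\frac1{B_i}\left|\frac{d}{du}F_i(\bt,\bx(u))\right| .
\]
Integrating, we see that each interval has length at most $2(l+1)RY^{-\sigma}$. So $\Sigma$ contains $O(1)$ points of $S$.

It follows that only $O((\#S)^{M-1})$ tuples from $S^M$ fail to be $\nu$-movable for some $Z$ containing them and some $\nu$. If $M_0$ is large, we can therefore choose a tuple from $S^M$ and a variety $Z$ containing it for which $\mathbf e_1,\dots,\mathbf e_M$ all exist.

Let $T$ be the real tangent space of $Z$ at this tuple. We measure a vector with zero $\bt$-component by the largest of the norms $\|\cdot\|_{\bx^{(\nu)}}$ of its blocks. Take a basis of $T$ from Lemma~\ref{lem:tangent}. The $\bt$-components of its vectors are $\ll Y^2$. By Siegel's lemma, any $M$ of the basis vectors have a nontrivial integral combination with zero $\bt$-component and coefficients $\ll Y^{2r/(M-r)}\le Y^\tau$. Such a combination has norm $\ll Y^{2\tau}$.

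The span $T_0$ of all these combinations has codimension less than $M$ in $T$, since no $M$ basis vectors are independent modulo $T_0$. So $T_0$ contains a vector $\mathbf e=\sum c_\nu\mathbf e_\nu$ with $\max|c_\nu|=1$, say $|c_\mu|=1$. There is an integral vector of $T_0$ within $O(Y^{2\tau})$ of $Y^{2\sigma}\mathbf e$. Its $\mu$-th block $\bv$ satisfies
\[
\|\bv\|_{\bx^{(\mu)}}\le Y^{3\sigma},\qquad |v_1|\ge R\,(Y^\sigma-O(Y^{2\tau}))\ge R .
\]
The upper bound for $|v_1|$ holds because $F_0$ is included in the norm.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\delta\ge1$. Suppose that for each $\bx\in S$ the set
\[
\{v_1:\ \bv\in\Z^s,\ \|\bv\|_{\bx}\le Y^{6\sigma}\}
\]
can be covered by $\mathcal N$ intervals of length $\delta$. Then $\{x_1:\bx\in S\}$ can be covered by $O(\mathcal N^6)$ intervals of length $\delta$.
\end{lemma}

\begin{proof}
Put $g=\lfloor Y^\sigma\rfloor$, $k_0=\lceil2/\sigma\rceil$ and $R_k=\delta g^k$, so that $R_{k_0}\ge Y$. Consider nested partitions of $\R$ into intervals of lengths $R_0,\dots,R_{k_0}$. For $\bx\in S$ let $I(\bx)$ be the set of $k\in\{1,\dots,k_0\}$ for which some $\bv^{(k)}\in\Z^s$ satisfies
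\[
\|\bv^{(k)}\|_{\bx}\le g^4,\qquad R_k\le|v_1^{(k)}|\le g^4R_k .
\]
After splitting $S$ into at most $2^{k_0}$ parts, we may assume that $I(\bx)=I$ is constant.

If $k\notin I$, then by Lemma~\ref{lem:branch} each interval of length $R_k$ has only $O(1)$ subintervals of length $R_{k-1}$ that contain a first coordinate of a point of $S$. So $O(g^{\#I})$ intervals of length $\delta$ cover all first coordinates.

Choose $I'\subset I$ in one residue class modulo $6$ with $\#I'\ge\#I/6$. The vectors $\sum_{k\in I'}c_k\bv^{(k)}$ with integers $0\le c_k<g$ have norm at most $k_0g^5\le Y^{6\sigma}$. If two of them differ last at the index $k$, their first coordinates differ by at least $R_k(1-2/g)>\delta$. Hence $g^{\#I'}\le\mathcal N$, and the lemma follows.
\end{proof}

\subsection{Very well approximable numbers}
Regard $\by\in\Z^{n+1}$ as the linear form on polynomials of degree $\le n$ given by $\by(x^i)=y_i$. Then \eqref{eq:approx} implies
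\begin{equation}\label{eq:pair}
\by(P)=\Re\bigl(aP(\xi)\bigr)+O\bigl(H(P)X^{-\lambda}\bigr).
\end{equation}
Say that $P$ is \emph{null} for $\by$ if $\by(x^iP)=0$ for $0\le i<d$. The map $w\mapsto(\Re w\xi^i)_{0\le i<d}$ is an isomorphism $\K\to\R^d$. So a null polynomial satisfies
\begin{equation}\label{eq:null}
|aP(\xi)|\ll H(P)X^{-\lambda}.
\end{equation}
For $2\le k<n$, Siegel's lemma provides a nonzero integral null polynomial with
\begin{equation}\label{eq:siegel}
\deg P\le k,\qquad H(P)\ll X^{d/(k-1)}.
\end{equation}

The next lemma is unconditional. It follows the method of \cite{DS69}. For real $\xi$ a more precise bound is due to Badziahin and Bugeaud~\cite{BB}.

\begin{lemma}\label{lem:EC}
For $C\ge100$ let $E_C$ consist of the algebraic numbers and of all $\xi\in\C$ such that $\lambda_m(\xi)>C/m$ for some $m\ge C$. Then $E_C$ has Hausdorff dimension at most $70/C$.
\end{lemma}

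\begin{proof}
Fix $m\ge C$ and put $\lambda=C/m$. Let $\xi$ be transcendental and have $(m,X,\lambda)$-approximations $\by$ for arbitrarily large $X$. Then $|a|\to\infty$. Indeed, otherwise we get in the limit a nonzero integral vector with $y_i=\Re(a\xi^i)$, and its null polynomials vanish at $\xi$. So we may assume that $X=|a|$.

Put $k=\lceil4m/C\rceil+1\le6m/C$. By \eqref{eq:siegel} there are nonzero null polynomials $P_1$, $P_2$ with
\[
\deg P_1\le k,\quad H(P_1)\ll X^{\lambda/2},\qquad \deg P_2\le m/2,\quad H(P_2)\ll X^{5/m}.
\]
By \eqref{eq:pair} and \eqref{eq:null}, the integers $\by(x^iP_j)$ with $\deg(x^iP_j)\le m$ are $O(X^{-\lambda/2})$, so they vanish. Let $P$ be the primitive greatest common divisor of $P_1$ and $P_2$. Since $\deg P_1+\deg P_2\le m$, these $x^iP_j$ span all multiples of $P$ of degree $\le m$. So $P$ is null.

Gelfond's lemma gives $H(P)\ll X^{5/m}$, and \eqref{eq:null} gives $|P(\xi)|\ll X^{-1}$. Hence $w_k(\xi)\ge m/5$. By Wirsing's inequality $w_k^*\ge w_k-k+1$ (see \cite{Wir}, \cite{Bug}) we get $w_k^*(\xi)+1>m/10$. There are $O(H^{k+1})$ algebraic numbers of degree $\le k$ and height $\le H$. So the set of such $\xi$ has dimension at most $10(k+1)/m\le70/C$.
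\end{proof}

\subsection{Proof of part (a)}
Let $E$ consist of the algebraic numbers and of all $\xi$ with $\limsup n\hl_n(\xi)>d$. By Lemma~\ref{lem:EC} it is enough to show that, for all $0<\eta<1$ and $C\ge100$, the set
\begin{equation}\label{eq:set}
\bigl\{\xi\notin E_C:\ \hl_n(\xi)>(d+\eta)/n\text{ for infinitely many }n\bigr\}
\end{equation}
has dimension zero. Put
\[
\beta=\frac{\eta^2}{100},\qquad c=\frac{\beta}{2C},\qquad L=\left\lceil\frac{40C}{\beta}\right\rceil .
\]
Let $J$ be any positive integer. Take degrees $n_1<\dots<n_J$ such that the numbers $m_j=\lfloor\eta n_j/10\rfloor$ satisfy
\begin{equation}\label{eq:gaps}
m_1\ge L,\qquad m_{j+1}\ge4Lm_j .
\end{equation}
Put $\kappa_j=(d+\eta)/n_j$. Fix an integer $X_0$ and a compact subset of $\R$ or of $\C\setminus\R$. Let $\mathcal E$ be the set of $\xi$ in this compact set such that for all $X\ge X_0$ and all $j$
\begin{itemize}
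\item[(i)] $\xi$ has an $(n_j,X,\kappa_j)$-approximation;
\item[(ii)] $\xi$ has no $(m_j,X,2C/m_j)$-approximation.
\end{itemize}
For each $J$, countably many sets $\mathcal E$ of this kind cover \eqref{eq:set}. Since $c$ and $L$ do not depend on $J$, it suffices to prove that
\begin{equation}\label{eq:goal}
\dim\mathcal E\le\frac{132L}{cJ}.
\end{equation}
From now on $X$ is large, and all estimates are uniform in $\xi\in\mathcal E$.

\emph{Step 1: linearization.} Let $\mathcal O=\Z$ if $d=1$ and $\mathcal O=\Z[\sqrt{-1}]$ if $d=2$. Put $N=\lceil X^3\rceil$. For each $\xi\in\mathcal E$ choose approximations $\by_j$ as in (i), with corresponding numbers $a_j\in\K$. We have $1\ll|a_j|\le X$. Split $\mathcal E$ into $O((\log X)^J)$ classes on which $|a_j|\asymp A_j$ with fixed $A_1,\dots,A_J$, and consider one class.

Let $u,b_j\in\mathcal O$ be nearest to $N\xi$ and $Na_j$. The integral point $\bx=(u,(b_j,\by_j)_{j\le J})$ satisfies
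\[
|u|\ll N,\quad |b_j|\ll NA_j,\quad |y_{ji}|\ll X,\quad
\bigl|N^{i+1}y_{ji}-\Re(b_ju^i)\bigr|\ll N^{i+1}X^{-\kappa_j}
\]
for $0\le i\le n_j$. These points form a set $S$ as in Lemma~\ref{lem:cover}, with parameter $N$ and $Y=X^5$. Put $\tau=\beta/m_J$ and $\sigma=\tau/30$, so that $Y^{6\sigma}=X^\tau$.

Fix $\xi$ and its point $\bx$. Let $\bv=(\dot u,(\dot b_j,\dot\by_j)_{j\le J})$ be an integral vector with $\|\bv\|_{\bx}\le X^\tau$. Put $z=\dot u/N$ and $\dot a_j=\dot b_j/N$. Then $|z|\ll X^\tau$ and $|\dot a_j|\ll X^\tau|a_j|$. For every $P$ of degree $\le n_j$ we have
\begin{equation}\label{eq:lin}
\dot\by_j(P)=\Re\bigl(\dot a_jP(\xi)+a_jzP'(\xi)\bigr)+O\bigl(H(P)X^{\tau-\kappa_j}\bigr).
\end{equation}
Here we have replaced $u/N$ and $b_j/N$ by $\xi$ and $a_j$, at the negligible cost $O(H(P)X^{1+\tau}/N)$.

\emph{Step 2: elimination of $\dot a_j$.} We claim that there are $\gamma_1,\dots,\gamma_J\in\K$, independent of $\bv$, such that
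\begin{equation}\label{eq:bohr}
X^c<|\gamma_j|\le X^2,\qquad
\bigl\|\Re(\gamma_jz\xi^i)\bigr\|\le X^{-\beta/m_j}\quad(0\le i\le m_j).
\end{equation}
Drop the index $j$. By \eqref{eq:siegel}, $\by$ has a nonzero null polynomial of degree $\le n-m$ and height $\ll X^{d/(n-m-1)}$. A nonzero constant is not null, for otherwise \eqref{eq:null} and \eqref{eq:approx} would give $\by=0$. Passing to a derivative if necessary, we obtain a null polynomial $P$ with the same bounds such that $P'$ is not null. Since $\eta n/20\le m\le\eta n/10$ and $\eta n\ge10$, we have
\[
\kappa-\frac{d}{n-m-1}\ge\frac{\eta}{2n}\ge\frac{5\beta}{2m}.
\]
So both $H(P)X^{-\kappa}$ and $|aP(\xi)|$ are $\ll X^{-5\beta/(2m)}$.

Put $\gamma=aP'(\xi)$, so that $|\gamma|\le X^2$. Applying \eqref{eq:lin} to $x^iP$ with $0\le i\le m$, we get
\[
\dot\by(x^iP)=\Re(\gamma z\xi^i)+O\bigl(X^{\tau-5\beta/(2m)}\bigr).
\]
The left-hand side is an integer and $\tau\le\beta/m$. This proves the last inequality in \eqref{eq:bohr}.

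By \eqref{eq:pair}, the nonzero integral vector $(\by(x^iP'))_{0\le i\le m}$ is within $X^{-\beta/m}$ of $(\Re\gamma\xi^i)_{0\le i\le m}$. If $|\gamma|\le X^c$, it is an $(m,X^c,2C/m)$-approximation to $\xi$, contrary to (ii). The claim is proved.

\emph{Step 3: the system \eqref{eq:bohr} has few solutions.} The idea is that the conditions with index less than $j$ hardly change when $z$ is multiplied by an integer of size $X^{O(1/m_j)}$, whereas the $j$-th condition changes completely.

Write $\|z\|_j=\max_{0\le i\le m_j}\|\Re(\gamma_jz\xi^i)\|$, and put
\[
g_j=\bigl\lfloor X^{\beta/(4m_j)}\bigr\rfloor,\qquad s_j=\prod_{j<k\le J}2g_k^L .
\]
By \eqref{eq:gaps}, $s_j\le X^{\beta/(4m_j)}$ for $j\ge1$, and $s_0\le X$. For $0\le j\le J$ define
\[
U_j=\bigl\{z\in N^{-1}\mathcal O:\ |z|\le s_jX,\ \ \|z\|_k\le s_jX^{-\beta/m_k}\text{ for }1\le k\le j\bigr\}.
\]
All the numbers $z$ from Step 1 lie in $U_J$. Moreover,
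\[
U_j+g_j^{\,l}\,U_j\subset U_{j-1}\qquad(0\le l\le L).
\]
Since $0\in U_J$ and $\#U_0\le X^{11}$, there is $j\ge1$ with $\#U_{j-1}\le X^{11/J}\,\#U_j$. Fix this $j$, and put $U=U_j$, $g=g_j$, $m=m_j$ and $\epsilon=X^{-3\beta/(4m)}$. Then $\|z\|_j\le\epsilon$ on $U$.

We use Ruzsa's covering argument~\cite{Ruz}. For $1\le l\le L$ choose a maximal set $R_l\subset U$ such that the translates $g^lr+U$, $r\in R_l$, are disjoint. They lie in $U_{j-1}$, so $\#R_l\le X^{11/J}$. By maximality, for each $z\in U$ there is $r\in R_l$ with $g^l(z-r)\in U-U$. Thus $U$ splits into at most $X^{11L/J}$ parts such that the difference $w$ of two elements of the same part satisfies
\[
\|g^lw\|_j\le4\epsilon\qquad(0\le l\le L).
\]
Since $4\epsilon g<1/2$, we have $\|g^{l+1}w\|_j=g\|g^lw\|_j$ for $l<L$. Therefore
\[
\|w\|_j\le4\epsilon g^{-L}\le X^{-L\beta/(4m)}\le(X^5)^{-2C/m}.
\]
Also $|\gamma_jw|\le X^5$. By (ii), the integers nearest to $\Re(\gamma_jw\xi^i)$, $0\le i\le m$, all vanish. Hence $|\gamma_jw|\le1$, and $|w|\le X^{-c}$ by \eqref{eq:bohr}. So $U_J\subset U$ is covered by $X^{11L/J}$ sets of diameter at most $X^{-c}$.

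\emph{Step 4: conclusion.} Apply Lemma~\ref{lem:cover} to the real part of $u$, and if $d=2$ also to its imaginary part, with $\delta=NX^{-c}$ and $\mathcal N=X^{11L/J}$. Summing over the classes of Step 1, we cover $\mathcal E$ by
\[
O\bigl((\log X)^J\,X^{132L/J}\bigr)
\]
sets of diameter $O(X^{-c})$. This holds for all large $X$, which proves \eqref{eq:goal} and part~(a).

\subsection{Proof of part (b)}
Let $\xi\notin E$. By part (a), for large $n$ we can choose
\[
\hl_n(\xi)<\lambda<\lambda'<\frac{d}{\theta n}.
\]
Let $X\to\infty$ through the values provided by \eqref{eq:basis}. Put $Q=X^{\lambda'}$ and $\rho=Q^{-\theta(n+1)/d}$.

For $1\le k\le n$ let $\mathcal A_k$ be the set of real polynomials of degree $\le n$ and height $\le Q$ with exactly $k$ roots in $\Omega_Q$. The volume computations behind \eqref{eq:law} (see \cite{Kal} and \cite[Section 3]{GKZ}) give the exact identity
\[
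\sum_{k=1}^nk\Vol(\mathcal A_k)=Q^{n+1}\int_{\Omega_Q}\psi\,d\nu .
\]
Both sides are $\asymp\mathcal V$, where $\mathcal V=Q^{n+1}\rho^d$. The sets $\mathcal A_k$ lie in the convex body
\[
\mathcal B=\{P:\ H(P)\le Q,\ |P(\xi)|\le C_1Q\rho\}
\]
with a suitable constant $C_1$, and $\Vol(\mathcal B)\asymp\mathcal V$.

Let $\mu_0\le\dots\le\mu_n$ be the successive minima of $\mathcal B$. Since $Q\rho\ge X^{-\lambda'\theta n/d}$, it follows from \eqref{eq:basis} that $\mu_n\ll Q^{-c'}$ for some $c'>0$. By Minkowski's second theorem $\prod\mu_i\asymp1/\mathcal V$, and in a reduced basis of the lattice of integral polynomials $\mathcal B$ lies in a box with sides $\ll1/\mu_i$. The sets $\mathcal A_k$ are semialgebraic of bounded complexity. So Davenport's lemma~\cite{Dav}, applied in this basis, shows that each residue class modulo a fixed integer $q$ contains
\begin{equation}\label{eq:class}
q^{-n-1}\Vol(\mathcal A_k)+O(\mu_n\mathcal V)
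\end{equation}
integral polynomials from $\mathcal A_k$.

A prime $p$ can divide a nonzero integral polynomial from $\mathcal B$ only if $p\le1/\mu_0\le Q$. It then divides
\[
\ll\prod_{i=0}^n\Bigl(1+\frac1{p\mu_i}\Bigr)\ll\frac{\mathcal V}{p}\Bigl(\frac1p+\mu_n\Bigr)
\]
of them. The sum over $p_0<p\le Q$ is $\ll\mathcal V(p_0^{-1}+\mu_n\log Q)$. We sieve out the primes $p\le p_0$ by \eqref{eq:class} and let $p_0\to\infty$. This shows that $\mathcal A_k$ contains $\Vol(\mathcal A_k)/\zeta(n+1)+o(\mathcal V)$ primitive polynomials.

Finally, for every prime $p$, a proportion at least $1/(4n)$ of the residue classes modulo $p$ are irreducible of degree $n$. Apply \eqref{eq:class} with $q$ a product of arbitrarily many primes. We see that only $o(\mathcal V)$ integral polynomials from $\mathcal A_k$ are reducible or have degree less than $n$. Each minimal polynomial is counted with both signs, so
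\[
\Psi(Q;\Omega_Q)=\frac1{2\zeta(n+1)}\sum_{k=1}^nk\Vol(\mathcal A_k)+o(\mathcal V).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ADK} D.~Abramovich, J.~Denef, K.~Karu, Weak toroidalization over non-closed fields, \emph{Manuscripta Math.} 142 (2013), 257--271.

\bibitem{BB} D.~Badziahin, Y.~Bugeaud, On simultaneous rational approximation to a real number and its integral powers, II, \emph{New York J. Math.} 26 (2020), 362--377.

\bibitem{BS} D.~Badziahin, J.~Schleischitz, An improved bound in Wirsing's problem, \emph{Trans. Amer. Math. Soc.} 374 (2021), 1847--1861.

\bibitem{BaS} A.~Baker, W.~M.~Schmidt, Diophantine approximation and Hausdorff dimension, \emph{Proc. London Math. Soc.} 21 (1970), 1--11.

\bibitem{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, \emph{J. Algebraic Geom.} 22 (2013), 201--248.

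\bibitem{Bug} Y.~Bugeaud, \emph{Approximation by algebraic numbers}, Cambridge Univ. Press, 2004.

\bibitem{CP} F.~Campana, M.~P\u{a}un, Foliations with positive slopes and birational stability of orbifold cotangent bundles, \emph{Publ. Math. IH\'ES} 129 (2019), 1--49.

\bibitem{CHM} L.~Caporaso, J.~Harris, B.~Mazur, Uniformity of rational points, \emph{J. Amer. Math. Soc.} 10 (1997), 1--35.

\bibitem{Cond} \emph{Counting elliptic curves over $\Q$ by conductor}, preprint, arXiv:2612.24983.

\bibitem{Dav} H.~Davenport, On a principle of Lipschitz, \emph{J. London Math. Soc.} 26 (1951), 179--183; corrigendum, 39 (1964), 580.

\bibitem{DS67} H.~Davenport, W.~M.~Schmidt, Approximation to real numbers by quadratic irrationals, \emph{Acta Arith.} 13 (1967), 169--176.

\bibitem{DS69} H.~Davenport, W.~M.~Schmidt, Approximation to real numbers by algebraic integers, \emph{Acta Arith.} 15 (1969), 393--416.

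\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

\bibitem{EKL} M.~Einsiedler, A.~Katok, E.~Lindenstrauss, Invariant measures and the set of exceptions to Littlewood's conjecture, \emph{Ann. of Math.} 164 (2006), 513--560.

\bibitem{GKZ} F.~G\"otze, D.~Kaliada, D.~Zaporozhets, Distribution of complex algebraic numbers, \emph{Proc. Amer. Math. Soc.} 145 (2017), 61--71.

\bibitem{GKP} D.~Greb, S.~Kebekus, T.~Peternell, Movable curves and semistable sheaves, \emph{Int. Math. Res. Not.} 2016, no.~2, 536--570.

\bibitem{Kal} D.~Kaliada, On the density function of the distribution of real algebraic numbers, arXiv:1405.1627.

\bibitem{OA} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 11, 2026.

\bibitem{Pas} H.~Pasten, Arithmetic derivatives through geometry of numbers, \emph{Canad. Math. Bull.} 65 (2022), 906--923.

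\bibitem{Poe} A.~Po\"els, On approximation to a real number by algebraic numbers of bounded degree, arXiv:2405.08341.

\bibitem{PR} A.~Po\"els, D.~Roy, Simultaneous rational approximation to successive powers of a real number, \emph{Trans. Amer. Math. Soc.} 375 (2022), 6385--6415.

\bibitem{Roy} D.~Roy, Approximation to real numbers by cubic algebraic integers, I, \emph{Proc. London Math. Soc.} 88 (2004), 42--62; II, \emph{Ann. of Math.} 158 (2003), 1081--1087.

\bibitem{Ruz} I.~Z.~Ruzsa, An analog of Freiman's theorem in groups, \emph{Ast\'erisque} 258 (1999), 323--326.

\bibitem{Spr} V.~G.~Sprind\v{z}uk, \emph{Mahler's problem in metric number theory}, Amer. Math. Soc., 1969.

\bibitem{Voj98} P.~Vojta, A more general $abc$ conjecture, \emph{Int. Math. Res. Not.} 1998, no.~21, 1103--1116.

\bibitem{Voj11} P.~Vojta, Diophantine approximation and Nevanlinna theory, in \emph{Arithmetic geometry}, Lecture Notes in Math. 2009, Springer, 2011, 111--224.

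\bibitem{Wir} E.~Wirsing, Approximation mit algebraischen Zahlen beschr\"ankten Grades, \emph{J. Reine Angew. Math.} 206 (1961), 67--77.

\end{thebibliography}

\end{document}
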